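\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{Thm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Wa}{\underleftarrow{W}}
\newcommand{\WWa}{\underleftarrow{\mathbb{W}}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
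\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\title{Global almost purity and big Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Kedlaya showed that if $A$ is $p$-normal and Witt-perfect at $p$, then finite \'etale extensions of $A[p^{-1}]$ induce finite \'etale extensions of overconvergent $p$-typical Witt vectors. They proposed a global version involving all primes and perhaps the archimedean place. We prove the theorem for big Witt vectors and an arbitrary set of primes. It holds already for \emph{bounded} Witt vectors, and hence for every growth condition. Over $\Qab$ one may also impose polynomial growth at the archimedean places, whereas subpolynomial growth makes the theorem false. As an application, the functor from Artin motives over $\QQ$ to global $(\varphi^{-1},\Gamma)$-modules is fully faithful if and only if the coefficient field has characteristic zero.
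\end{abstract}

\maketitle

\section*{Introduction}

This paper proves an almost purity theorem in which all places of $\QQ$ take part at once. The framework is due to Davis and Kedlaya \cite{DK15}, and we begin by recalling their result. Let $A$ be a $p$-torsion-free ring which is integrally closed in $R=A[p^{-1}]$. Assume that $A$ is \emph{Witt-perfect at $p$}, so that Frobenius is surjective on its $p$-typical Witt vectors of finite length. In the inverse limit along Frobenius of the finite Witt vectors over $R$, a growth condition of order $b>0$ cuts out a ring $\Wa^b(R)$. This is a decompleted form of an overconvergent period ring of $p$-adic Hodge theory. By \cite[Theorem~7.1]{DK15}, if $S$ is finite \'etale over $R$, then $\Wa^b(S)$ is finite \'etale over $\Wa^b(R)$.

That theorem was intended as a step towards a global theory. In \cite[\S8]{DK15} it is proposed to use big Witt vectors, together with the supremum of the norms at all finite places and possibly at the infinite ones. It is also predicted there that Artin motives will then embed fully faithfully into $(\varphi^{-1},\Gamma)$-modules, which fails when only one prime is used. To our knowledge, this program has not been carried out.

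To describe our results, write an element $x$ of the inverse limit of the big Witt vectors along all Frobenius maps as a family of Witt vectors $x_{1/n}=(x_d)_{d\mid n}$, and put
\[
\|x\|_n=\sup_p\,\max_{d\mid n}\,|x_d|_p^{n/d}.
\]
We call $x$ \emph{overconvergent} if $\|x\|_n$ grows at most polynomially in $n$, and \emph{bounded} if $\|x\|_n$ is bounded. Our principal result (Theorem~\ref{main}) concerns a ring which is Witt-perfect at each member of an arbitrary set of primes. It states that finite \'etale extensions induce finite \'etale extensions of the rings of bounded big Witt vectors. The statement for overconvergent vectors, or for any other growth condition, follows by base change. For a single prime this extends the theorem of Davis and Kedlaya to the endpoint $b=0$.

We then turn to the archimedean place, over any algebraic extension of $\Qab$. The theorem remains true if the ghost components are also required to grow polynomially under all complex embeddings (Theorem~\ref{tempered}). It becomes false, already over $\Qab$, if they are required to be bounded or of size $n^{o(1)}$ (Theorem~\ref{sharp}). Finally, we settle the prediction about Artin motives. The ring of invariants is $\ZZ$, as expected (Proposition~\ref{invariants}). Full faithfulness holds for coefficients of characteristic zero and fails in every positive characteristic (Theorem~\ref{artin}).

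The main difficulty is to get by with finitely many generators while meeting conditions at infinitely many primes and levels. We work with a generating set together with a dual set for the trace form, as in \cite{CHR}. Any two such systems differ by a product of elementary matrices after one stabilization. Such products can be truncated, lifted and approximated without losing invertibility, so the number of generators never has to grow again. The use of inverse Frobenius to shrink norms is standard in proofs of almost purity, and correction one level at a time is already used in \cite[\S7]{DK15}. Our local input comes from Kedlaya--Liu \cite{KL} and Cherbonnier--Colmez \cite{CC98,CC99}. The negative result at infinity uses a formula of Cassels \cite{Cas} and Kitaoka's method for tensor products of lattices \cite[Chapter~7]{Kit}. Its last step is in the spirit of the theorem of Borger and de Smit \cite{BdS} that Frobenius lifts at all primes force a number field to be abelian.

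Let us compare these results with other work. Almost purity for Witt-perfect rings has been reproved by Nakazato and Shimomoto \cite{NS}, and the perfectoid theorem has been greatly extended by Bhatt and Scholze \cite{BS}; both concern one prime. Big Witt vectors of finite length preserve \'etale maps, by work of van der Kallen and Borger (see \cite{Bor}). The closest global construction we know is the Habiro ring of a number field of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}. It is a finite \'etale algebra obtained by gluing along Frobenius at all primes, after the discriminant has been inverted. Here the conditions at the ramified primes are retained, and this is where almost purity is needed.

\section{Background on big Witt vectors}\label{sec:background}

\begin{Hyp}
Rings are commutative with $1$. Fix a nonempty set $\Sigma$ of primes, and let $N$ be the multiplicative monoid which it generates. Let $A$ be a ring in which the elements of $N$ are not zero-divisors and which is integrally closed in $R:=A[N^{-1}]$. Let $S$ be a finite \'etale $R$-algebra and let $B$ be the integral closure of $A$ in $S$. Definitions made for $(A,R)$ apply equally to $(B,S)$.
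\end{Hyp}

\begin{Def}
For $n\in N$, let $\WW_n$ be the functor of big Witt vectors $(x_d)_{d\mid n}$; see \cite[\S1]{Hes}. The ghost components are $w_d=\sum_{e\mid d}ex_e^{d/e}$, and the Frobenius $F_m:\WW_{mn}\to\WW_n$ satisfies $w_d\circ F_m=w_{dm}$. Let $\WWa$ be the inverse limit of the $\WW_n$ along the maps $F_m$. For $\Sigma=\{p\}$ we write $W_{p^k}$ and $\Wa$, as in \cite{DK15}. A ring is \emph{Witt-perfect at $p$} if all the maps $F_p:W_{p^{k+1}}\to W_{p^k}$ are surjective over it.

For $x\in\WWa(R)$, let $x_{1/n}$ be its image in $\WW_n(R)$. We call $x(n):=w_1(x_{1/n})$ the \emph{value} of $x$ at $n$. Thus $w_d(x_{1/n})=x(n/d)$. Since $N$ is invertible in $R$, taking values identifies $\WWa(R)$ with the product ring $R^N$. For $m\in N$, the \emph{inverse Frobenius} is given by $(\varphi_m^{-1}x)(n)=x(mn)$. The ring $\WWa(S)=S\otimes_RR^N$ is finite \'etale over $\WWa(R)$, and its trace $\Tr$ is computed value by value.
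\end{Def}

\begin{Def}
For $p\in\Sigma$, let $A'$ be obtained from $A$ by inverting the other primes of $\Sigma$. As in \cite[Definition~4.3]{DK15}, for $a\in R$ let $|a|_p$ be the infimum of $p^{-c/d}$ over the integers $c$ and $d>0$ with $p^{-c}a^d\in A'$. This is a power-multiplicative nonarchimedean seminorm with $|pa|_p=p^{-1}|a|_p$, and the map $R\to S$ does not increase it. For each $a$ we have $|a|_p\le1$ for all but finitely many $p$. Let $\widehat R_p$ be the completion of $R$ and let $\widehat R_p^\circ$ be its unit ball.

For $x$ in $\WWa(R)$ or $\WWa(\widehat R_p)$, with $x_{1/n}=(x_d)_{d\mid n}$, put
\[
\|x\|_{p,n}:=\max_{d\mid n}|x_d|_p^{n/d}.
\]
This is a continuous function of the values of $x$ at the divisors of $n$, and $|x(n)|_p\le\|x\|_{p,n}^{1/n}$. The norm of a tuple or matrix is the maximum of the norms of its entries.
\end{Def}

\begin{Lem}\label{norms}
The following hold, also after completion at $p$.
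\begin{enumerate}
\item[(a)] The function $\|\cdot\|_{p,n}$ is a submultiplicative nonarchimedean seminorm.
\item[(b)] We have $\|\varphi_m^{-1}x\|_{p,n}\le\|x\|_{p,mn}^{1/m}$.
\item[(c)] For $m\in N$ prime to $p$, let $x^{(m)}\in\Wa(R)$ have the value $x(mp^k)$ at $p^k$. If $n=p^kn'$ with $p\nmid n'$, then
\[
\|x\|_{p,n}=\max_{m\mid n'}\|x^{(m)}\|_{p,p^k}^{m}.
\]
\item[(d)] For $x\in\WWa(S)$ we have $\|\Tr x\|_{p,n}\le\|x\|_{p,n}$. In particular, $|\Tr s|_p\le|s|_p$ for $s\in S$.
\end{enumerate}
\end{Lem}

\begin{proof}
Give the $d$-th Witt component weight $d$. The $d$-th component of a sum or difference is an integer polynomial which is homogeneous of weight $d$, and that of a product is homogeneous of weight $d$ in each factor. This gives (a), as in \cite[Proposition~5.4]{DK15}. Part (b) holds because $(\varphi_m^{-1}x)_{1/n}$ is obtained from $x_{1/mn}$ by discarding components.

Over $\ZZ[1/n']$, the maps $F_e$ for $e\mid n'$, followed by restriction, give an isomorphism $\WW_n\cong\prod_{e\mid n'}W_{p^k}$ \cite[\S1]{Hes}. The $e$-th coordinate of the image of $x_{1/n}$ is $x^{(n'/e)}_{1/p^k}$. Give the $p^i$-th component of the $e$-th coordinate weight $ep^i$. Then the isomorphism and its inverse are given by homogeneous polynomials whose coefficients have $p$-adic norm at most $1$. This proves (c).

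By \cite[Theorem~1.3.1]{Berk}, $|\cdot|_p$ is the supremum of $|\chi(\cdot)|$ over the homomorphisms $\chi:R\to C$ to algebraically closed nonarchimedean fields which are bounded by $|\cdot|_p$. In $\WWa(C)$ we have $\chi(\Tr x)=\sum\chi'(x)$, where $\chi'$ runs over the extensions of $\chi$ to $S$. Each $\chi'$ is bounded by $|\cdot|_p$, because $B$ is integral over $A$. So (d) follows from (a) over $C$, and it passes to completions by continuity.
\end{proof}

\begin{Def}
For $x\in\WWa(R)$, put $\|x\|_n:=\sup_{p\in\Sigma}\|x\|_{p,n}$, which is finite. A \emph{growth condition} is a nonempty set $\cG$ of functions $N\to[0,\infty)$ which is closed under addition and under passage to smaller functions. Let $\WWa^{\cG}(R)$ be the set of $x$ for which $n\mapsto\|x\|_n$ lies in $\cG$.

The bounded functions give a ring $\WWa^{\bd}(R)$, and every $\WWa^{\cG}(R)$ is a module over it. The functions of polynomial growth give the ring $\WWa^\dagger(R)$ of \emph{overconvergent big Witt vectors}. For $\Sigma=\{p\}$, the functions which are $o(n^b)$ give the ring $\Wa^b(R)$ of \cite[Definition~6.1 and Theorem~6.9]{DK15}.
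\end{Def}

\section{Frames}\label{sec:frames}

\begin{Hyp}
Throughout \S\ref{sec:frames}, $R\to S$ may be any finite \'etale ring map.
\end{Hyp}

\begin{Def}
A \emph{frame} of $S/R$ of length $r$ is a pair $f=(x,y)$, consisting of a row vector and a column vector in $S^r$, such that
\[
s=\sum_{i=1}^r x_i\Tr(y_is)\qquad(s\in S).
\]
Equivalently, $\sum x_i\otimes y_i$ is the diagonal idempotent of $S\otimes_RS$. Since $S$ is projective and the trace form is perfect, every finite system of module generators $x$ is part of a frame. Frames are preserved by base change and by projection to a direct factor of $S$, and frames of the factors of a finite product can be concatenated. The group $\GL_r(R)$ acts on frames by $fg:=(xg,g^{-1}y)$. We write $f^+$ for the frame of length $2r$ obtained by appending zeros.

Let $e_{ij}(a)$, for $i\ne j$, denote an elementary matrix with parameter $a$, and let $\EL_d(R)$ be the group generated by these. A \emph{word} $\omega$ of length $l$ is a product of $l$ elementary matrices with independent variables as parameters. The entries of $\omega^{\pm1}$ are integer polynomials of degree at most $l$.
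\end{Def}

The next lemma is a form of Whitehead's lemma.

\begin{Lem}\label{whitehead}
There is a word $\omega$, depending only on $r$, with the following property. For any frames $f,f'$ of length $r$ we have $f^+\omega(a)=f'^+$, where each parameter in $a$ is, up to sign, the trace of a product of two entries of $f$ or $f'$.
\end{Lem}

\begin{proof}
Write $f=(x,y)$ and $f'=(x',y')$, and put $U=(\Tr(y_ix'_j))_{i,j}$ and $U'=(\Tr(y'_ix_j))_{i,j}$. Then $xU=x'$, $x'U'=x$, $Uy'=y$ and $U'y=y'$. It follows that
\[
u(f,f'):=\begin{pmatrix}1&U\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-U'&1\end{pmatrix}
\begin{pmatrix}1&U\\0&1\end{pmatrix}
\]
carries $f^+$ to the frame obtained by placing $r$ zeros in front of $f'$. Take $u(f,f')u(f',f')^{-1}$, and write each of its six block factors as a product of $r^2$ elementary matrices.
\end{proof}

\begin{Lem}\label{criterion}
Let $R'\subseteq R$ and $S'\subseteq S$ be subrings such that $R'$ maps into $S'$ and $\Tr(S')\subseteq R'$. Suppose that $S'$ contains the entries of a frame $(x,y)$ of $S/R$.
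\begin{enumerate}
\item[(a)] The ring $S'$ is finite \'etale over $R'$, and the $x_i$ generate it as a module.
\item[(b)] Let $I\subseteq R$ be an $R'$-submodule and $J\subseteq S$ an $S'$-submodule, such that $I$ maps into $J$ and $\Tr(J)\subseteq I$. Then $S'\otimes_{R'}I\to J$ is bijective.
\end{enumerate}
\end{Lem}

\begin{proof}
The matrix $\Pi=(\Tr(y_ix_j))$ is an idempotent over $R'$. The maps $s\mapsto\Tr(ys)$ and $a\mapsto xa$ identify $S'$ with $\Pi R'^r$ and $J$ with $\Pi I^r$. This proves (b) and shows that $S'$ is finite projective and generated by the $x_i$. In particular $S'\otimes_{R'}R=S$, so the trace of $S'/R'$ is the restriction of $\Tr$. The trace form on $S'$ is perfect, because $\lambda\mapsto\sum\lambda(x_i)y_i$ is inverse to the map $S'\to\Hom_{R'}(S',R')$ which it defines. Hence $S'$ is \'etale.
\end{proof}

\section{Bounded frames at one prime}\label{sec:local}

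\begin{Hyp}
Throughout \S\ref{sec:local}, fix $p\in\Sigma$ and assume that $A$ is Witt-perfect at $p$. Put $P:=\widehat R_p$ and $Q:=\widehat S_p$. We use only $p$-typical Witt vectors, and we abbreviate $\varphi_p^{-1}$ to $\varphi^{-1}$ and $\|\cdot\|_{p,p^k}$ to $\|\cdot\|_{p^k}$.
\end{Hyp}

By Lemma~\ref{norms}(d), a frame makes $S$ a topological direct summand of some $R^r$. Hence $Q=S\otimes_RP$. The ring $P$ is a perfectoid $\QQ_p$-algebra, possibly zero; see the proof of \cite[Theorem~2.9]{DK15}, or \cite{DK14,NS}. Let $P^\flat$ be its tilt, with the norm $|z|=|z^\sharp|_p$. Let $W^1(P^\flat)\subseteq W(P^\flat)$ be the ring of sums $\sum p^i[z_i]$ with $p^{-i}|z_i|\to0$, and let $\theta$ be the map $\sum p^i[z_i]\mapsto\sum p^iz_i^\sharp$ on it. We collect the known results that we need.

\begin{Thm}\label{facts}
\begin{enumerate}
\item[(a)] Finite \'etale $P$-algebras are perfectoid, and tilting is a tensor equivalence from them to finite \'etale $P^\flat$-algebras. The ring $P^\circ$ is Witt-perfect at $p$. There is $\varpi\in P^{\flat\circ}$ such that $\varpi^\sharp/p$ is a unit of $P^\circ$, and then $P^{\flat\circ}/\varpi=P^\circ/p$ and $Q^{\flat\circ}/\varpi=Q^\circ/p$.
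\item[(b)] The formula $\Theta(z)(p^k)=\theta(\varphi^{-k}z)$ defines a natural ring isomorphism $\Theta:W^1(P^\flat)\to\Wa^1(P)$, which carries $W(P^{\flat\circ})$ onto $\Wa(P^\circ)$.
\item[(c)] The ring $W^1(Q^\flat)$ is finite \'etale over $W^1(P^\flat)$, and its base change to $P^\flat$ is $Q^\flat$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (a), see \cite[\S3.6]{KL} and \cite[\S3.2]{BMS}. For (b), see \cite[Theorems~3.6, 6.2 and~6.7]{DK15}. For (c), see \cite[Proposition~5.5.4]{KL}.
\end{proof}

We will also use the following standard fact. If $C'$ is finite \'etale over a perfect $\FF_p$-algebra $C$, then $W(C')$ is the finite \'etale lift of $C'$ to $W(C)$. Indeed, that lift is $p$-adically complete and $p$-torsion-free, and its reduction $C'$ is perfect.

\begin{Lem}\label{untilt}
Let $\cA\subseteq W(P^\flat)$ and $\cB\subseteq W(Q^\flat)$ be subrings such that $\cB$ is finite \'etale over $\cA$ and $\cB\otimes_{\cA}P^\flat=Q^\flat$. If $f$ is a frame of $\cB/\cA$ with entries in $W^1(Q^\flat)$, then $\Theta(f)$ is a frame of $\Wa(Q)/\Wa(P)$.
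\end{Lem}

\begin{proof}
By the fact just recalled, $\cB\otimes_{\cA}W(P^\flat)=W(Q^\flat)$, and the tensor square of this ring over $W(P^\flat)$ is $W(T^\flat)$ for $T=Q\otimes_PQ$. If $e\in T$ is the diagonal idempotent, then that of $W(T^\flat)$ is the Teichm\"uller lift of $e^\flat=(e,e,\dots)$. So $f=(x,y)$ satisfies $\sum x_i\otimes y_i=[e^\flat]$, and this is an identity in $W^1(T^\flat)$. Applying $\Theta$ shows that every value of $\Theta(f)$ is a frame of $Q/P$.
\end{proof}

\begin{Lem}\label{good}
If $Q/P$ has a frame of length $r$ with entries in $Q^\circ$, then $\Wa(Q)/\Wa(P)$ has a frame of length $r$ with entries in $\Wa(Q^\circ)$.
\end{Lem}

\begin{proof}
By Lemmas~\ref{norms}(d) and~\ref{criterion}, $Q^\circ$ is finite \'etale over $P^\circ$ with $r$ module generators. The same is then true of $Q^{\flat\circ}/\varpi$ over $P^{\flat\circ}/\varpi$. The finite \'etale lift of this algebra to $P^{\flat\circ}$ maps to $Q^{\flat\circ}$. This map is bijective, since it is bijective modulo $\varpi$ and both sides are $\varpi$-adically complete and $\varpi$-torsion-free. Hence $W(Q^{\flat\circ})$ is finite \'etale over $W(P^{\flat\circ})$, and it has $r$ generators by Nakayama's lemma. Now apply Lemma~\ref{untilt}.
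\end{proof}

\begin{Prop}\label{bounded}
There is a frame $f_\infty$ of $\Wa(Q)/\Wa(P)$ with $\sup_k\|f_\infty\|_{p^k}<\infty$.
\end{Prop}

\begin{proof}
Choose a unit $t$ of $\Wa(P)$ and a number $0<\rho<1$ such that
\begin{equation}\label{unit}
\|t\|_{p^k}\le\rho,\qquad\|t^{-1}\|_{p^k}\le\rho^{-1}\qquad(k\ge0);
\end{equation}
for instance, $t=\Theta([\varpi])$ and $\rho=p^{-1}$. We use $t$ to truncate elements $a\in\Wa(P)$. Given $k$, let $e\ge0$ be the least integer with $\rho^e\|a\|_{p^k}\le1$. Then $(t^ea)_{1/p^k}$ lies in $W_{p^k}(P^\circ)$, so it prolongs to some $z\in\Wa(P^\circ)$. The element $a^{[k]}:=t^{-e}z$ has the same values as $a$ at $1,p,\dots,p^k$, and
\[
\sup_i\|a^{[k]}\|_{p^i}\le\rho^{-1}\max\{1,\|a\|_{p^k}\}.
\]

By Theorem~\ref{facts} and Lemma~\ref{untilt}, there is a frame $f$ with entries in $\Wa^1(Q)$. Since $\varphi^{-1}f$ is also a frame, Lemma~\ref{whitehead} gives
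\[
(\varphi^{-1}f)^+\,\omega(a_1,\dots,a_l)=f^+.
\]
By Lemma~\ref{norms}, there is $c\ge1$ such that $\|f\|_{p^k}\le c^{k+1}$ and $\|a_\nu^{[k]}\|_{p^i}\le c^{k+1}$ for all $\nu,k,i$. For $j\ge0$ put
\[
g_j:=\varphi^{-j}\omega\bigl(a_1^{[2j]},\dots,a_l^{[2j]}\bigr),\qquad c_j:=c^{(2j+1)/p^j}.
\]
By Lemma~\ref{norms}(b), we have $\|g_j^{\pm1}\|_{p^i}\le c_j^l$ for all $i$, and $\|\varphi^{-j}f\|_{p^j}\le c_j$.

The frames $(\varphi^{-j-1}f)^+g_j$ and $(\varphi^{-j}f)^+$ have the same values at $1,\dots,p^j$. So if we put
\[
f_j:=(\varphi^{-j}f)^+g_{j-1}\cdots g_0,
\]
then $f_{j+1}$ and $f_j$ have the same values at $1,\dots,p^j$. The stable values define a frame $f_\infty$, and
\[
\|f_\infty\|_{p^k}=\|f_k\|_{p^k}\le\prod_{j\ge0}c_j^l<\infty.\qedhere
\]
\end{proof}

\section{Finite \'etale extensions and big Witt vectors}\label{sec:main}

This section is devoted to the following theorem.

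\begin{Thm}\label{main}
Assume that $A$ is Witt-perfect at every $p\in\Sigma$.
\begin{enumerate}
\item[(a)] There are a finite set $\Sigma_0\subseteq\Sigma$ and an integer $d$ with the following property. For every $\epsilon>0$, there is a frame $f$ of $\WWa(S)/\WWa(R)$ of length $d$ such that for all $n\in N$,
\[
\|f\|_{p,n}\le1+\epsilon\quad(p\in\Sigma_0),\qquad\|f\|_{p,n}\le1\quad(p\in\Sigma\setminus\Sigma_0).
\]
\item[(b)] The ring $\WWa^{\bd}(S)$ is finite \'etale over $\WWa^{\bd}(R)$. Its base change along each of the maps $x\mapsto x(n)$ is $S$.
\item[(c)] For every growth condition $\cG$, multiplication gives an isomorphism
\[
\WWa^{\bd}(S)\otimes_{\WWa^{\bd}(R)}\WWa^{\cG}(R)\cong\WWa^{\cG}(S).
\]
Hence if $\WWa^{\cG}(R)$ is a subring of $\WWa(R)$, then $\WWa^{\cG}(S)$ is a finite \'etale algebra over it. In particular, $\WWa^\dagger(S)$ is finite \'etale over $\WWa^\dagger(R)$.
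\end{enumerate}
\end{Thm}

We will glue the frames of \S\ref{sec:local} by means of a strong approximation theorem. For use in \S\ref{sec:infinity}, we allow the value at each $n$ to be confined to a subring of $R$.

\begin{Def}
Let $(R_n)_{n\in N}$ be a family of $\ZZ[N^{-1}]$-subalgebras of $R$. Let $P_{p,n}$ be the closure of $R_n$ in $\widehat R_p$, and let $O_{p,n}$ be its unit ball. Let $\cO_p$ be the ring of those $z\in\WWa(\widehat R_p^\circ)$ with $z(n)\in O_{p,n}$ for all $n$. The family is \emph{admissible} if the following holds for all $p\in\Sigma$ and $n\in N$. Given $a\in O_{p,n}$, with $a\in pO_{p,n}$ in case $p\mid n$, there is $z\in\cO_p$ such that $z(n)=a$ and $z(m)=0$ for $m<n$.
\end{Def}

\begin{Lem}\label{constant}
If $A$ is Witt-perfect at every $p\in\Sigma$, then the constant family $R_n=R$ is admissible.
\end{Lem}

\begin{proof}
Write $n=p^km$ with $p\nmid m$. Some element of $W_{p^k}(\widehat R_p^\circ)$ has ghost components $(a,0,\dots,0)$. This is clear for $k=0$. For $k>0$, Dwork's lemma gives an element of $W_{p^k}(\ZZ)$ with ghost components $(p,0,\dots,0)$, and we multiply it by $[a/p]$. Prolong this element to $z^{(m)}\in\Wa(\widehat R_p^\circ)$, and put $z^{(m')}=0$ for $m'\ne m$. Then $z\in\cO_p$ by Lemma~\ref{norms}(c).
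\end{proof}

\begin{Lem}\label{congruence}
Let $O$ be a ring whose Jacobson radical contains $p$. Every $u\in\SL_d(O)$ with $u\equiv1\pmod{p^2}$ is a product of elementary matrices with parameters in $pO$.
\end{Lem}

\begin{proof}
Row and column operations with parameters in $p^2O$ make $u$ diagonal. It is then a product of blocks $\operatorname{diag}(v,v^{-1})$ with $v=1+pb$ and $b\in pO$. Such a block equals $e_{21}(-b/v)\,e_{12}(p)\,e_{21}(b)\,e_{12}(-p/v)$.
\end{proof}

\begin{Prop}\label{approximation}
Let $(R_n)$ be admissible and let $\Sigma_0\subseteq\Sigma$ be finite. For $p\in\Sigma$ and $n\in N$, let $g_p(n)\in\EL_d(P_{p,n})$ be given, with $g_p(n)\in\EL_d(O_{p,n})$ for $p\notin\Sigma_0$. Then there are $g(n)\in\EL_d(R_n)$ and $h_p\in\SL_d(\cO_p)$ such that
\[
g(n)=g_p(n)h_p(n)\qquad(p\in\Sigma,\ n\in N).
\]
\end{Prop}

\begin{proof}
We start with $h_p=1$ for all $p$ and treat the elements of $N$ in increasing order. Suppose that we have $h_p\in\EL_d(\cO_p)$ and $g(m)$ for $m<n$ satisfying the required equation at all $m<n$. Put $\gamma_p:=g_p(n)h_p(n)$, and let $\Sigma_n$ consist of $\Sigma_0$ and the prime divisors of $n$. As $\Sigma_n$ is finite and parameters may be zero, there is a single word $\omega$ with
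\begin{equation}\label{word}
\gamma_p=\omega(a_p)\qquad(p\in\Sigma_n)
\end{equation}
for some tuples $a_p$ over $P_{p,n}$.

There is a tuple $a$ over $R_n$ which is as close as we like to $a_p$ for each $p\in\Sigma_n$, and which has $|a|_p\le1$ for $p\notin\Sigma_n$. To see this, we may assume that each $a_p$ is defined over $R_n$. Take $a=\sum c_pa_p$, where the integer $c_p$ is $p$-adically close to $1$, and is $q$-adically close to $0$ for the finitely many $q\ne p$ such that $q\in\Sigma_n$ or $|a_p|_q>1$.

Put $g(n):=\omega(a)$ and $u_p:=\gamma_p^{-1}g(n)$. For $p\notin\Sigma_n$ we have $u_p\in\EL_d(O_{p,n})$. For $p\in\Sigma_n$ we may arrange that $|u_p-1|_p\le p^{-2}$, so that Lemma~\ref{congruence} applies to $u_p$. In both cases, admissibility lets us lift each parameter in a factorization of $u_p$. We obtain $\tilde u_p\in\EL_d(\cO_p)$ with $\tilde u_p(n)=u_p$ and $\tilde u_p(m)=1$ for $m<n$. Replacing $h_p$ by $h_p\tilde u_p$ completes the step.

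Each value of $h_p$ is changed only finitely often. The limit has determinant $1$, and its entries lie in $\cO_p$ because each $\|\cdot\|_{p,n}$ depends on finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a frame $f_0$ of $S/R$, and let $\Sigma_0$ be the finite set of $p$ with $|f_0|_p>1$. For each $p\in\Sigma$, choose a frame $f_p$ of $\Wa(\widehat S_p)/\Wa(\widehat R_p)$, using Proposition~\ref{bounded} if $p\in\Sigma_0$ and Lemma~\ref{good} otherwise. All but finitely many of these have the same length as $f_0$. After appending zeros, we may assume that $f_0$ and all the $f_p$ have a common length $r$. Put $d=2r$.

Let $C\ge1$ bound all the norms of the $f_p$ for $p\in\Sigma_0$. For such $p$ and for $m\in N$ prime to $p$, let $j_p(m)$ be the least $j\ge0$ with $C^{m/p^j}\le1+\epsilon$. For $p\notin\Sigma_0$, put $j_p(m)=0$. Define a frame $\tilde f_p$ of $\WWa(\widehat S_p)/\WWa(\widehat R_p)$ by
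\[
\tilde f_p(mp^k):=f_p\bigl(p^{k+j_p(m)}\bigr)\qquad(p\nmid m).
\]
By Lemma~\ref{norms}(b) and (c), $\|\tilde f_p\|_{p,n}$ is at most $1+\epsilon$, and is at most $1$ if $p\notin\Sigma_0$.

Lemma~\ref{whitehead} gives $g_p(n)\in\EL_d(\widehat R_p)$ with $f_0^+g_p(n)=\tilde f_p(n)^+$. For $p\notin\Sigma_0$, its parameters lie in $\widehat R_p^\circ$ by Lemma~\ref{norms}(d). Apply Proposition~\ref{approximation} to the constant family, and put $f(n):=f_0^+g(n)$. This is a frame of $\WWa(S)/\WWa(R)$ whose image in $\WWa(\widehat S_p)$ is $\tilde f_p^+h_p$. Since $\|h_p^{\pm1}\|_{p,n}\le1$, we obtain (a).

The entries of $f$ are bounded, and the trace preserves every growth condition by Lemma~\ref{norms}(d). So (b) and (c) follow from Lemma~\ref{criterion}, applied to $R^N\to S^N$. For the second assertion of (b), take $I=R^N$ and $J=S^N$, and then project to the $n$-th factor.
\end{proof}

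\begin{Rmk}
For $\Sigma=\{p\}$, part (c) contains \cite[Theorem~7.1]{DK15}. If moreover $R$ is complete, then $\WWa^{\bd}(R)=W(R^{\flat\circ})[1/[\varpi]]$ by \eqref{unit}. In that case (b) says that the map of Fontaine's rings $A_{\inf}$ becomes finite \'etale upon inverting $[\varpi]$, with no further completion.

One cannot take $\epsilon=0$ in general, since by Lemma~\ref{criterion} this would force every $\widehat S_p^\circ$ to be finite \'etale over $\widehat R_p^\circ$.
\end{Rmk}

\section{Archimedean norms}\label{sec:infinity}

\begin{Hyp}
For the rest of the paper, $\Sigma$ is the set of all primes, $R$ is an algebraic extension of $\Qab$, and $A$ is its ring of integers. Then $|s|_p$ is the maximum of the absolute values of $s\in S$ at the places above $p$. Let $|s|_\infty$ be the maximum of $|\iota(s)|$ over all homomorphisms $\iota:S\to\CC$.
\end{Hyp}

One cannot simply allow $p=\infty$ in the definition of $\|x\|_n$. The element $2$ would then have norm at least $2^n$, so the overconvergent elements would not form a ring. We therefore omit the $n$-th power at infinity.

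\begin{Def}
An element $x\in\WWa(S)$ is \emph{tempered} if $|x(n)|_\infty=O(n^b)$ for some $b$. Let $\WWa^{\cG}_{\temp}(S)$ be the set of tempered elements of $\WWa^{\cG}(S)$.

It is equivalent to ask that $\max_{d\mid n}|x_d|_\infty^{1/d}$ grow polynomially in $n$, where $x_{1/n}=(x_d)$. Indeed $x_1=x(n)$; conversely, if $|w_d|_\infty\le c^d$ for all $d\mid n$, then induction on $d$ gives $|x_d|_\infty\le(2c)^d/2$.
\end{Def}

\begin{Thm}\label{tempered}
Theorem~\ref{main}(a) holds with a frame whose entries are tempered. Consequently, parts (b) and (c) of that theorem hold for $\WWa^{\bd}_{\temp}$ and $\WWa^{\cG}_{\temp}$. In particular, $\WWa^\dagger_{\temp}(S)$ is finite \'etale over $\WWa^\dagger_{\temp}(R)$.
\end{Thm}

The plan is to carry out the $n$-th step of the gluing in a cyclotomic field whose conductor is polynomial in $n$. In the next three lemmas, fix $p$, put $\fo_M:=\ZZ_p\otimes\ZZ[\mu_M]$, and choose a compatible system of primitive $p^j$-th roots of unity $\zeta_j$. Let $P$ be the completion of $\QQ_p(\mu_{p^\infty})$. The results of \S\ref{sec:local} apply to $P$, since $\ZZ_p[\mu_{p^\infty}]$ is Witt-perfect at $p$.

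\begin{Lem}\label{cyclotomic}
Fix $k\ge0$. Say that $z\in\Wa(\bigcup_M\fo_M)$ has \emph{level $M$} if $z(p^{k+i})\in\fo_{p^iM}$ for all $i\ge0$.
\begin{enumerate}
\item[(a)] Let $a\in\fo_M$. If $k>0$, assume that $p\mid M$ and $a\in p\fo_M$. Then there is $z$ of level $M$ with $z(p^k)=a$ and $z(p^i)=0$ for $i<k$.
\item[(b)] Every element of $W_{p^k}(\fo_M)$ prolongs to an element of level $p^kM$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\eta\in\mu_M$, a compatible system of $p$-power roots of $\eta$ prolongs $[\eta]\in W_{p^k}(\fo_M)$ to an element $\langle\eta\rangle$ of level $M$. For $k=0$, linear combinations of these over $\ZZ_p$ prove (a). For $k>0$, use instead the elements $(1-\langle\zeta_1\rangle)\langle\eta\rangle$. They vanish at $p^i$ for $i<k$, and their values at $p^k$ span $(1-\zeta_1)\fo_M\supseteq p\fo_M$.

Filtering by the images of the powers of Verschiebung shows that $W_{p^k}(\fo_M)$ is spanned over $\ZZ_p$ by the $V^i[\xi]$ with $i\le k$ and $\xi\in\mu_M$. Comparing ghost components gives $V^i[\xi]=\sum_{\eta^{p^i}=\xi}[\eta]$. This proves (b).
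\end{proof}

\begin{Lem}\label{cyclotomic unit}
There is a unit $t\in\Wa(P)$ satisfying \eqref{unit} for some $\rho<1$, such that $t(p^k)\in\QQ_p(\zeta_{2k+2})$ for all $k$.
\end{Lem}

\begin{proof}
Let $Z_s$ be the compact ring of sums $\sum_{i\ge0}p^ia_i$ with $a_i\in\ZZ_p[\zeta_{s+i}]$. Then $1+pZ_s$ is a closed multiplicative group, and each element of $Z_s$ of norm $1$ lies in $\ZZ_p[\zeta_s]^\times(1+pZ_{s+1})$.

Put $\pi_j=\zeta_j-1$. We have $\pi_{j+1}^p\equiv\pi_j\pmod p$, so $|\pi_{j+1}^p/\pi_j-1|_p\le p^{-1/2}$ for $j\ge2$. Hence $(\pi_{j+1}^p/\pi_j)^{p^i}\in1+p^i\ZZ_p[\zeta_{j+1}]$ for $i\ge1$. It follows that $v_k:=\lim_i\pi_{k+1+i}^{p^i}$ exists and satisfies
\[
v_{k+1}^p=v_k,\qquad v_k\in\pi_{k+2}^p(1+pZ_{k+3}).
\]
The element with values $v_k$ is a Teichm\"uller vector at every level, so it satisfies \eqref{unit} with $\rho=|v_0|_p$. It remains to multiply it by a suitable unit $u$ of $\Wa(P^\circ)$.

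Suppose that we have a unit $u$ with $v_iu(p^i)\in\QQ_p(\zeta_{2i+2})$ for $i<k$ and $u(p^{k+j})\in Z_{2k+2+j}$ for $j\ge0$; for $k=0$ take $u=1$. There is $b\in Z_{2k+3}$ such that $v_ku(p^k)(1+pb)\in\QQ_p(\zeta_{2k+2})$. Write $b=\sum p^ia_i$, apply Lemma~\ref{cyclotomic}(a) to each $pa_i$, and sum the results with coefficients $p^i$. This gives $z\in\Wa(P^\circ)$ which vanishes at $p^i$ for $i<k$ and has $z(p^k)=pb$ and $z(p^{k+j})\in Z_{2k+3+j}$. The ring $\Wa(P^\circ)\cong W(P^{\flat\circ})$ is local, and $1+z$ is a unit in it because its value at $1$ is a unit. So $u(1+z)$ satisfies our conditions for $k+1$. The values stabilize as $k$ grows, and the limit is the required unit.
\end{proof}

\begin{Lem}\label{cyclotomic frame}
Let $L$ be a finite \'etale $\QQ$-algebra and put $Q=L\otimes_\QQ P$. In Proposition~\ref{bounded} we may arrange that $f_\infty(p^k)$ has entries in $L\otimes_\QQ\QQ_p(\zeta_{6k+c})$, for a constant $c$.
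\end{Lem}

\begin{proof}
The algebra $L\otimes\QQ_p(\mu_{p^\infty})$ is a finite product of fields $E(\mu_{p^\infty})$ with $E/\QQ_p$ finite, and $L\otimes\QQ_p(\zeta_j)$ is the product of the $E(\zeta_j)$ for large $j$. Let $Q_E$ be the completion of one factor. Let $\mathbf A_E^\dagger\subseteq W(Q_E^\flat)$ be the ring of integers of the overconvergent field $\mathbf B_E^\dagger$ of Cherbonnier and Colmez. We use two of its properties; see \cite{CC98} and \cite[\S III.2]{CC99}, or \cite[\S\S1--2]{Ber}.
\begin{itemize}
\item It is finite \'etale over $\mathbf A_{\QQ_p}^\dagger$ and lifts the extension of fields of norms, so its base change to $P^\flat$ is $Q_E^\flat$.
\item For each $z\in\mathbf A_E^\dagger$ and all large $j$, we have $\varphi^{-j}z\in W^1(Q_E^\flat)$ and $\theta(\varphi^{-j}z)\in E(\zeta_j)$.
\end{itemize}
Take a frame of $\mathbf A_E^\dagger/\mathbf A_{\QQ_p}^\dagger$, apply a large power of $\varphi^{-1}$, use Lemma~\ref{untilt}, and concatenate over the factors. We get a frame $f$ with entries in $\Wa^1(Q)$ such that $f(p^k)$ is defined over $L\otimes\QQ_p(\zeta_{k+c-1})$, for some $c\ge2$.

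Run the proof of Proposition~\ref{bounded} with this $f$ and with the unit $t$ of Lemma~\ref{cyclotomic unit}. We have $a_\nu(p^k)\in\QQ_p(\zeta_{k+c})$, so $(t^ea_\nu)_{1/p^k}\in W_{p^k}(\ZZ_p[\zeta_{2k+c}])$. Prolong this vector by Lemma~\ref{cyclotomic}(b). Then $a_\nu^{[k]}(p^i)\in\QQ_p(\zeta_{3i+c})$ for all $k$ and $i$. Finally, $f_\infty(p^k)=f_k(p^k)$ is computed from values of $f$ and of these truncations at $p^i$ for $i\le2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tempered}]
The algebra $S$ is a direct factor of $L\otimes_\QQ R$ for some finite \'etale $\QQ$-algebra $L$. The map $L\otimes\Qab\to S$ takes frames to frames and increases no norm. So we may assume that $R=\Qab$ and $S=L\otimes\Qab$.

We make particular choices in the proof of Theorem~\ref{main}. Let $f_0$ be a frame of $L/\QQ$. Let $\Sigma_0$ consist of the primes which ramify in $L$ or at which $f_0$ is not integral, and let $D$ be their product. For $p\mid D$, take $f_p$ from Lemma~\ref{cyclotomic frame}. For $p\nmid D$, let $\phi$ be the Frobenius automorphism of $L\otimes\QQ_p$ and put $f_p(p^k)=\phi^{-k}(f_0)$. This frame has all norms at most $1$ by Dwork's lemma.

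If $n=mp^k$ with $p\nmid m$, then $k+j_p(m)\le\log_2n+O(1)$. So for a large constant $c_0$, the choice
\[
M(n):=nD^{c_0+6\lceil\log_2n\rceil},\qquad R_n:=\QQ(\mu_{M(n)})
\]
ensures that every $\tilde f_p(n)$ has entries in $L\otimes P_{p,n}$. The function $M(n)$ grows polynomially, and we have $n\mid M(n)$ and $pM(n)\mid M(pn)$ for all $p$. Since $O_{p,n}=\ZZ_p\otimes\ZZ[\mu_{M(n)}]$, the family $(R_n)$ is admissible by Lemmas~\ref{cyclotomic}(a) and~\ref{norms}(c). We apply Proposition~\ref{approximation} to this family. It suffices to show that $g(n)^{\pm1}$ can be chosen of polynomial size.

By Lemma~\ref{whitehead}, $g_p(n)$ is a value of a fixed word. Since $|\tilde f_p(n)|_p$ is bounded, the parameters lie in $D^{-c_1}O_{p,n}$, with $c_1$ independent of $p$ and $n$. The ring $O_{p,n}$ is a finite product of local rings. By Gaussian elimination, every element of $\SL_d(O_{p,n})$, in particular the current $h_p(n)$, is a value of a word depending only on $d$, with parameters in $O_{p,n}$. Thus in \eqref{word} we may take $\omega$ independent of $n$, with $a_p$ defined over $D^{-c_1}O_{p,n}$.

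The entries of $\omega(a_p)^{-1}\omega(a)-1$ are fixed integer polynomials in $a_p$ and $a$ which vanish for $a=a_p$. So there is a constant $c_2$ such that the $n$-th step works with any tuple $a$ over $D^{-c_1}\ZZ[\mu_{M(n)}]$ satisfying
\[
a\equiv a_p\pmod{n^2D^{c_2}O_{p,n}}\qquad(p\mid nD).
\]
By the Chinese remainder theorem, we may take each entry of $D^{c_1}a$ to be a combination of the $M(n)$-th roots of unity with integer coefficients between $0$ and $n^2D^{c_1+c_2}$. Then $|a|_\infty\le M(n)n^2D^{c_2}$, so $g(n)^{\pm1}=\omega(a)^{\pm1}$ has polynomial size. Hence $f=f_0^+g$ is tempered.

The trace preserves temperedness, so the remaining assertions follow from Lemma~\ref{criterion} as before.
\end{proof}

\section{Subpolynomial growth}\label{sec:sharp}

We now show that the archimedean growth in Theorem~\ref{tempered} is unavoidable.

\begin{Thm}\label{sharp}
Let $L/\QQ$ be a finite Galois extension with nonabelian simple group $G$. Put $S=L\otimes\Qab$ and let $0<\delta<1/(6|G|)$. If $x\in\WWa^\dagger(S)$ and $|x(n)|_\infty=O(n^\delta)$, then $x(n)\in\Qab$ for all large $n$.

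Consequently, the subring of $\WWa^\dagger(S)$ defined by $|x(n)|_\infty=O(1)$, or by $|x(n)|_\infty\le n^{o(1)}$, is not a finite module over the corresponding subring of $\WWa^\dagger(\Qab)$.
\end{Thm}

The idea is that a small algebraic number cannot be divisible by a large prime. However, the values of $x$ may have small denominators at very many primes, so the product formula is not enough. The following lemma replaces it.

For an algebraic number $\alpha$, let $\cM(\alpha)$ be the mean of $|\iota\alpha|^2$ over its complex embeddings. This is a positive definite quadratic form on each number field. On a compositum of linearly disjoint fields it is the tensor product of the forms on the factors. For a Euclidean lattice $\Lambda$, let $\min\Lambda$ be the least value of its quadratic form on a nonzero vector, and let $\det\Lambda$ be its Gram determinant. Put $\kappa:=1.02$, and equip
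\[
\Lambda_M:=\{\alpha\in\QQ(\mu_M):|\alpha|_q\le\kappa\text{ for all primes }q\}
\]
with the form $\cM$. As $\kappa<2$, its elements are integral at the primes not dividing $M$.

\begin{Lem}\label{lattice}
For every $M$ and every nonzero Euclidean lattice $\Lambda'$, we have $\min(\Lambda_M\otimes\Lambda')\ge\min\Lambda'$. In particular, $\min\Lambda_M\ge1$.
\end{Lem}

\begin{proof}
Localizing at each prime shows that $\Lambda_M$ is the tensor product of the $\Lambda_{q^s}$, where $q^s$ runs over the prime powers exactly dividing $M$. So it suffices to treat $\Lambda=\Lambda_{q^s}$, of rank $h=q^{s-1}(q-1)$.

We first show that $\min\Lambda\ge1$. Suppose that $\alpha\in\Lambda$ has $0<\cM(\alpha)<1$. Then $\alpha$ and $\alpha\bar\alpha-1$ are nonzero and integral away from $q$. Write $t=|\iota\alpha|$. The product formula and the inequality of arithmetic and geometric means give $\mean(t)\ge\kappa^{-1}$ and $\mean|t^2-1|\ge\kappa^{-2}$. By Cauchy--Schwarz,
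\[
\kappa^{-4}\le\mean\bigl((t-1)^2\bigr)\mean\bigl((t+1)^2\bigr)\le4(2-2\kappa^{-1})<0.2,
\]
which is false.

Next, the formula for the cyclotomic discriminant gives
\[
(\det\ZZ[\mu_{q^s}])^{1/h}=\frac q{q-1}\,q^{-1/(q-1)}\ge\frac45.
\]
(Check this directly for $q\le11$; for $q\ge13$ the second factor exceeds $4/5$.) The index of $\ZZ[\mu_{q^s}]$ in $\Lambda$ is at most $\kappa^h$, so $(\det\Lambda)^{1/h}\ge\frac45\kappa^{-2}>\frac34$. Among the nonzero sublattices of $\Lambda$ which minimize $\det^{1/\mathrm{rank}}$, there is a unique largest one \cite[\S1]{Gra}. It is stable under the isometries $\mu_{q^s}$, so it has full rank and equals $\Lambda$. Hence every sublattice of rank $r$ has determinant at least $(3/4)^r$.

Write a nonzero vector of $\Lambda\otimes\Lambda'$ as $\sum_{i=1}^ru_i\otimes u_i'$, with the $u_i\in\Lambda$ linearly independent and the $u_i'\in\Lambda'$ linearly independent. The case $r=1$ is settled by $\min\Lambda\ge1$. For $r\ge2$, Minkowski's bound shows that Hermite's constant in rank $r$ is at most $1+r/4\le3r/4$. So if $H,H'$ are the two Gram matrices, the squared length of our vector is
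\[
\operatorname{tr}(HH')\ge r(\det H\det H')^{1/r}\ge\tfrac{3r}4(\det H')^{1/r}\ge\min\Lambda'.\qedhere
\]
\end{proof}

The next lemma computes an $\ell$-th power modulo $\ell$ with only a small increase in archimedean size.

\begin{Lem}\label{frobenius}
Let $\ell$ be an odd prime. Suppose that $\alpha\in\Qab$ satisfies $|\alpha|_q\le\kappa$ for all primes $q\ne\ell$, as well as $|\alpha|_\ell\le\ell^{1/(\ell-1)}$ and $|\alpha|_\infty^2<\ell/72$. Then $|\alpha|_\ell\le1$, and there is $\beta\in\Qab$ with
\[
|\beta-\alpha^\ell|_\ell\le\ell^{-1},\qquad|\beta|_q\le|\alpha|_q\quad(q\ne\ell),\qquad|\beta|_\infty\le4|\alpha|_\infty^3.
\]
\end{Lem}

\begin{proof}
Say $\alpha\in\QQ(\mu_{\ell^sM})$ with $s\ge1$ and $\ell\nmid M$. Let $\zeta$ be a root of unity of order $\ell^s$, and put $\eta=\zeta^{\ell^{s-1}}$. Then $\alpha\in(1-\eta)^{-1}\ZZ[\zeta]\otimes\Lambda_M$. Since $(1-\eta)^{-1}=-\ell^{-1}\sum_{c=0}^{\ell-1}c\eta^c$, we can write
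\[
\alpha=\sum_{0\le a<\ell^{s-1}}\ \sum_{0\le c<\ell}\gamma_{a,c}\,\zeta^a\eta^c,\qquad\gamma_{a,c}\in c\gamma_a/\ell+\Lambda_M,
\]
for some $\gamma_a\in\Lambda_M$. The trace of $\zeta^{a-a'}\eta^{c-c'}$ down to $\QQ(\mu_M)$ is zero if $a\ne a'$. If $a=a'$, it is $\ell^{s-1}(\ell-1)$ for $c=c'$ and $-\ell^{s-1}$ otherwise. This gives the identities
\begin{align}
\cM(\alpha)&=\frac1{2(\ell-1)}\sum_{a,c,c'}\cM(\gamma_{a,c}-\gamma_{a,c'}),\label{cassels}\\
\gamma_{a,c}-\gamma_{a,c'}&=\ell^{-s}\Tr\bigl(\alpha\zeta^{-a}(\eta^{-c}-\eta^{-c'})\bigr),\label{coefficient}
\end{align}
of which the first goes back to Cassels \cite{Cas}.

Suppose that some $\gamma_a\notin\ell\Lambda_M$. For $u\in\ZZ/\ell$, let $\rho(u)$ be the distance from $u\gamma_a/\ell$ to $\Lambda_M$, and let $\rho(u_0)>0$ be the largest of these. Since $\min\Lambda_M\ge1$, we have $\rho(2u_0)\ge\min\{2\rho(u_0),1-2\rho(u_0)\}$, and therefore $\rho(u_0)\ge1/3$. As $\rho(u)+\rho(u_0-u)\ge\rho(u_0)$, the mean of $\rho$ is at least $1/6$, so $\sum_u\rho(u)^2\ge\ell/36$. Now \eqref{cassels} gives $\cM(\alpha)\ge\ell/72$, contrary to hypothesis. Hence all $\gamma_{a,c}$ lie in $\Lambda_M$, and $|\alpha|_\ell\le1$.

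Since $\sum_c\eta^c=0$, for each $a$ we may subtract one coefficient $\gamma_{a,c'}$ from all the $\gamma_{a,c}$. Choose $c'$ so as to minimize the resulting sum $\sum_c\cM(\gamma_{a,c})$. Then \eqref{cassels} gives $\sum_{a,c}\cM(\gamma_{a,c})\le2\cM(\alpha)$, so at most $2|\alpha|_\infty^2$ coefficients are nonzero. By \eqref{coefficient}, each has $|\gamma_{a,c}|_\infty\le2|\alpha|_\infty$ and $|\gamma_{a,c}|_q\le|\alpha|_q$ for $q\ne\ell$. Take $\beta=\sum\phi(\gamma_{a,c})\zeta^{a\ell}$, where $\phi$ is the Frobenius of $\QQ(\mu_M)$ at $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $G$ is perfect, $S$ is a field. Let $(e_i)$ be a basis of the ring of integers $\cO_L$, and write $x(n)=\sum e_i\otimes\alpha_i(n)$. The $\alpha_i(n)$ are the traces of $x(n)$ against the dual basis. So after multiplying $x$ by the discriminant of $L$, there are $C\ge1$ and $b>0$ such that, for all $n$ and all primes $q$,
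\[
\|x\|_n\le Cn^b,\qquad|\alpha_i(n)|_q\le(Cn^b)^{1/n},\qquad|\alpha_i(n)|_\infty=O(n^\delta).
\]
Fix any $n>2b$ such that $(Cm^b)^{1/m}\le\kappa^{1/2}$ for all $m\ge n$. Let $\ell$ be a large prime whose Frobenius class in $G$ is nontrivial; there are infinitely many by Chebotarev's theorem. We may assume that the $\alpha_i(n)$ are integral at $\ell$ and that $(C(n\ell)^b)^{1/n}\le\ell^{1/2}$. The $\ell$-th Witt component of $x_{1/n\ell}$ is $(x(n)-x(n\ell)^\ell)/\ell$, so
\[
|x(n)-x(n\ell)^\ell|_\ell\le\ell^{-1/2}.
\]
We also have $|\alpha_i(n\ell)|_\ell\le\ell^{1/(2\ell)}$. So for large $\ell$, Lemma~\ref{frobenius} applies to each $\alpha_i(n\ell)$ and yields some $\beta_i$. Put $y=\sum e_i\otimes\beta_i$.

Let $\lambda$ be a prime of $L$ above $\ell$, with Frobenius $\tau\in G$, and put $z=x(n)-\tau(y)$. We have $x(n\ell)^\ell\equiv\tau(y)$ modulo $\lambda$, so $z$ has absolute value at most $\ell^{-1/2}$ at every place above $\lambda$. The coordinates of $z$ in the basis $(e_i)$ are integral at $\ell$ and have norm at most $\kappa^{1/2}$ at the other primes. Since $\ell$ is unramified in $L$, it follows that $z^2\in\lambda\otimes_\ZZ\Lambda_M$ for some $M$.

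The norm of a nonzero element of $\lambda$ is at least $\ell$ in absolute value, so $\min\lambda\ge\ell^{2/|G|}$. If $z\ne0$, Lemma~\ref{lattice} gives
\[
\ell^{2/|G|}\le\cM(z^2)\le|z|_\infty^4=O(\ell^{12\delta}),
\]
which is impossible for large $\ell$. Thus $x(n)=\tau(y)$ for every $\tau$ in a nontrivial conjugacy class of $G$. The quotients $\tau'\tau^{-1}$ of elements of this class fix $x(n)$. They generate a nontrivial normal subgroup, hence all of $G$. So $x(n)\in\Qab$.

For the last assertion, the values of finitely many generators would all lie in $\Qab$ from some point on, and then so would the values of every element of the subring. It therefore suffices to show that, for any $m$ and any $s\in\cO_L$, the element $x$ with $x(m)=ms$ and all other values zero is overconvergent. By Dwork's lemma, some $v\in\WW_m(\ZZ)$ has ghost components $(m,0,\dots,0)$. If $m\mid n$, then $x_{1/n}=V_{n/m}([ms/n]v)$, and otherwise $x_{1/n}=0$. Hence $\|x\|_n\le n^m$.
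\end{proof}

\section{Global $(\varphi^{-1},\Gamma)$-modules and Artin motives}\label{sec:artin}

We finish with the two predictions made in \cite[Remark~8.12]{DK15}.

\begin{Hyp}
Throughout \S\ref{sec:artin}, let $\cW$ be any one of $\WWa^{\bd}$, $\WWa^\dagger$, $\WWa^{\bd}_{\temp}$, $\WWa^\dagger_{\temp}$, and let $K$ be a field. Put $\Gamma:=\Gal(\Qab/\QQ)$ and $\cA:=\cW(\Qab)$. For a finite Galois extension $L/\QQ$ with group $G$, put $\cB:=\cW(L\otimes_\QQ\Qab)$. This ring carries commuting actions of $G$, of $\Gamma$, and of the $\varphi_m^{-1}$. A subscript $K$ denotes $\otimes_\ZZ K$.
\end{Hyp}

\begin{Def}
A \emph{global $(\varphi^{-1},\Gamma)$-module} is a finite projective $\cA_K$-module with commuting semilinear actions of $\Gamma$ and of the $\varphi_p^{-1}$ for all primes $p$. An \emph{Artin motive} over $\QQ$ with coefficients in $K$ is a finite-dimensional $K$-linear representation $V$ of $\Gal(\overline\QQ/\QQ)$ which factors through some $G$ as above. Following \cite[\S8]{DK15}, put
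\[
\underline D(V):=(\cB\otimes_\ZZ V)^G.
\]
\end{Def}

We have $\cB^G=\cA$. The frame $(x,y)$ of Theorem~\ref{tempered} has entries in $\cB$, and $\sum x_i\tau(y_i)$ equals $1$ for $\tau=1$ and $0$ for the other $\tau\in G$. So $\cB/\cA$ is a Galois extension of rings with group $G$ in the sense of \cite[Theorem~1.3]{CHR}, and so is its base change $\cB_K/\cA_K$. By Galois descent, $\underline D(V)$ is a global $(\varphi^{-1},\Gamma)$-module which is independent of $L$, and
\begin{equation}\label{descent}
\cB_K\otimes_{\cA_K}\underline D(V)\cong\cB_K\otimes_KV.
\end{equation}

\begin{Prop}\label{invariants}
The subring of $\cB$ fixed by $\Gamma$ and by all the $\varphi_p^{-1}$ is $\ZZ$.
\end{Prop}

\begin{proof}
All values of an invariant $x$ are equal to a single $a\in L$. By Lemma~\ref{norms}(b), $\|x\|_{p,p}\le\|x\|_{p,pm}^{1/m}$ for every $m$. Letting $m$ grow gives $\|x\|_{p,p}\le1$. Since $x_{1/p}=(a,(a-a^p)/p)$, we conclude that $a\in\cO_L$ and $a^p\equiv a\pmod p$ for all $p$. Each $\tau\in G$ is the Frobenius of infinitely many primes of $L$, and $\tau(a)-a$ lies in all of them. Hence $\tau(a)=a$, and $a\in\ZZ$.
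\end{proof}

\begin{Thm}\label{artin}
The functor $\underline D$ is fully faithful if and only if $K$ has characteristic zero.
\end{Thm}

\begin{proof}
Let $\cB_K^{\mathrm{inv}}$ be the subring of $\cB_K$ fixed by $\Gamma$ and the $\varphi_p^{-1}$. If $V$ and $V'$ factor through $G$, then \eqref{descent} and Galois descent give
\begin{equation}\label{hom}
\Hom_{\varphi^{-1},\Gamma}\bigl(\underline D(V),\underline D(V')\bigr)=\bigl(\cB_K^{\mathrm{inv}}\otimes_K\Hom_K(V,V')\bigr)^G.
\end{equation}
If $K$ has characteristic zero, then $\cB_K$ is a direct sum of copies of $\cB\otimes\QQ$. As $\cB$ is torsion-free, Proposition~\ref{invariants} gives $\cB_K^{\mathrm{inv}}=K$. This proves full faithfulness.

Now let $K$ have characteristic $\ell>0$. Take $V=K$ and $V'=K[G]$. Then $\Hom_G(V,V')$ is one-dimensional, while the right side of \eqref{hom} is $\cB_K^{\mathrm{inv}}$. So it suffices to find, for some $L$, two linearly independent invariants in $\cB/\ell\cB$. Choose a quadratic field $L\subseteq\QQ(\mu_M)$ in which $\ell$ splits, and a nontrivial idempotent $e\in\cO_L\otimes\ZZ_\ell$. Take $R=\Qab$ and $R_n=\QQ(\mu_{Mn})$. This family is admissible by Lemma~\ref{cyclotomic}(a), and we regard $e$ as a constant element of $\cO_\ell$.

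We construct a tempered $y\in\WWa(\Qab)$ with $y-e/\ell\in\cO_\ell$ and $y\in\cO_p$ for $p\ne\ell$. Start with $z_\ell=e/\ell$ and $z_p=0$ for $p\ne\ell$. At the $n$-th step, choose $y(n)\in\ell^{-1}\ZZ[\mu_{Mn}]$ congruent to $z_p(n)$ modulo $pO_{p,n}$ for all $p\mid\ell n$. As before, the Chinese remainder theorem allows $|y(n)|_\infty\le\ell Mn^2$. By admissibility, we can add to each $z_p$ an element of $\cO_p$ vanishing below $n$ so as to make $z_p(n)=y(n)$. In the limit we obtain $y$.

Put $x=\ell y\in\cA$. The elements $\varphi_p^{-1}y-y$ are bounded and tempered. So is $\gamma y-y$ if $\gamma\in\Gamma$ fixes $L$, and so is $\gamma y+y-1/\ell$ if it does not. Thus modulo $\ell\cA$, the element $x$ is fixed by every $\varphi_p^{-1}$, and $\gamma x$ equals $x$ or $1-x$ in the two cases. We have $\cB=\cA\times\cA$, where $\gamma$ acts on both factors and also exchanges them if it is nontrivial on $L$. So $(x,1-x)$ is an invariant of $\cB/\ell\cB$.

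Finally, every $w\in\ell\cA$ has $\limsup_n|w(n)|_\ell\le\ell^{-1}$. If the integers $c,c'$ are not both divisible by $\ell$, then $|c+c'x(n)|_\ell=|c+c'e|_\ell=1$ for all $n$. Hence $1$ and $(x,1-x)$ are linearly independent in $\cB/\ell\cB$.
\end{proof}

\end{document}
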